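# Triple pomeron vertex for any number of gluons at finite $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The equations which $s$-channel unitarity gives for the amplitudes of $n$ reggeized gluons, analysed so far for $n\le 6$, are studied for all $n$ and any number of colours $N_c$. It is proved that they are an ordered expansion of the evolution equation for Wilson lines, and the transition from 2 to $n$ gluons is found in closed form. Every amplitude is shown to be a superposition of irreducible ones with even numbers of gluons, coupled by finite, conformally invariant vertices, as conjectured by Bartels and Ewerz. The superposition can be chosen so that, at any $N_c$, the triple pomeron vertex is the only one leading out of the pomeron. At $N_c\to\infty$ the amplitude for any number of colourless gluon pairs is expressed through dipole densities, that is, through pomeron fan diagrams.

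## 1. Introduction

Unitarity corrections to the BFKL pomeron are described by a chain of coupled equations for the amplitudes $D_n$ of $n$ reggeized gluons, due to J. Bartels [1]. For $n=4$ it leads to the triple pomeron vertex [2], which is conformally invariant [3]. M. Braun and G.P. Vacca [4] showed that at $N_c\to\infty$, once the double pomeron exchange is traded for a triple pomeron term, this vertex agrees with that of A. Mueller's dipole model [5]. One term of their amplitude had no visible dipole counterpart. They also found that higher dipole densities are sums of fan diagrams, and asked whether the unitarity equations give the same.

Since then the chain has been followed up to six gluons. J. Bartels and C. Ewerz [6] solved the equation for $D_5$ and found a new $2\to6$ vertex, but did not complete the analysis of $D_6$. On this basis it was conjectured [6–8] that every $D_n$ splits into parts built from irreducible amplitudes with even numbers of gluons, that each part obeys certain Ward identities, and that all vertices are conformally invariant. New vertices $2\to2k$ were expected for all $k$ [8], and a $1\to3$ pomeron vertex was extracted from the $2\to6$ one [9]. J. Bartels and M. Braun [10] obtained the fan diagram with two splittings for $n=6$ and $N_c\to\infty$. They left the case of finite $N_c$ open.

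A second line of work starts from the evolution of Wilson lines [11–13]. It is known to reproduce the triple pomeron vertex [14,15] and the equations for a fixed number of gluons [16–18], and the two approaches are generally expected to be equivalent. The work closest to ours is [19], where the amplitudes are defined from the outset as correlators of colour charge evolved with the Wilson line Hamiltonian. Their equations are argued there to agree with those of [2] up to a slight modification, and a general procedure is described for separating reggeizing parts by an expansion in colourless operators. We use this idea in Sec. 5. As far as we know, the equivalence has not been derived from the kernels of [1] for general $n$, and the conjectures above have not been proved.

In this paper we do both, for all $n$ and $N_c$. We also find that the higher vertices leading out of the pomeron depend on how the reggeizing parts are defined, and that they can all be removed, including the $2\to6$ vertex. At $N_c\to\infty$ we answer the question of [4] for any number of pomerons.

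Sec. 2 states the equations. In Sec. 3 they are solved in terms of Wilson lines. In Sec. 4 we calculate the transition from 2 to $n$ gluons and compare it with the known cases. The irreducible amplitudes are constructed in Sec. 5, and Sec. 6 treats their conformal properties. The higher vertices are removed in Sec. 7. In Sec. 8 we take the limit $N_c\to\infty$, and Sec. 9 gives our conclusions.

## 2. The equations for $n$ reggeized gluons

We use the generators $\tau^a=-it^a$ of $SU(N_c)$, so that $[\tau^a,\tau^b]=f_{abc}\tau^c$. In the adjoint representation they are $(T^a)_{cd}=f_{cad}$. Gluon $l$ has colour $a_l$ and transverse momentum $k_l$. For a set $S$ of gluons, $k_S$ is its total momentum, and $\tau^S$, $T^S$ are the products of its generators in increasing order of $l$. The product in decreasing order is $\bar\tau^S$.

As functions of rapidity $Y$ the amplitudes obey [1,6]

$$\partial_Y D_n=({\cal K}D)_n,\qquad D_n(Y=0)=D_{n0},\tag{1}$$

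$$({\cal K}D)_n=\sum_i\omega(k_i)D_n+\sum_{i<j}\sum_{S}g^{2+|S|}\,(T^{a_i}T^ST^{a_j})_{cd}\int\frac{d^2q}{(2\pi)^3}K(k_i,k_S,k_j;q,q')\,D_{n-|S|}.\tag{2}$$

Here $\omega$ is the gluon trajectory, $S$ runs over all subsets of $\{i+1,\dots,j-1\}$, and $q+q'=k_i+k_S+k_j$. In $D_{n-|S|}$ the gluons of $S$ are omitted, gluons $i$ and $j$ are replaced by $(c,q)$ and $(d,q')$, and the order is kept. The kernel, with the propagators included, is

$$K(k_1,k_2,k_3;q,q')=\frac{(q+q')^2}{q^2q'^2}+\frac{k_2^2}{(q-k_1)^2(q'-k_3)^2}-\frac{(k_1+k_2)^2}{q^2(q'-k_3)^2}-\frac{(k_2+k_3)^2}{(q-k_1)^2q'^2}.\tag{3}$$

The trajectories and the terms with empty $S$ form the $n$-gluon BKP operator [1,20], which we denote ${\cal K}_n$.

Put $e(q)=q/q^2$ and $C(q,k)=e(q)-e(q-k)$. Each term of (3) has the form $(u-v)^2/(u^2v^2)=(e(u)-e(v))^2$. In the sum the squares cancel and the familiar product of two Lipatov vertices remains. The trajectory is built from the same vertex:

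$$K=2\,C(q,k_1)\cdot C(q',k_3),\qquad \omega(k)=-\frac{g^2N_c}{2}\int\frac{d^2q}{(2\pi)^3}\,C(q,k)^2.\tag{4}$$

The separate terms of (2) need a regularization, which we introduce in the Fourier transform of $e$:

$$b(z)=i\int\frac{d^2q}{(2\pi)^2}e^{-iqz}e(q)=\frac{z}{2\pi z^2}\ \longrightarrow\ \frac{z}{2\pi z^2}\big[\chi(\mu|z|)-\chi(|z|/\epsilon)\big].\tag{5}$$

Here $\chi$ is a smooth step, equal to 1 near zero and to 0 beyond 1. From now on $e$ is the transform of the regularized $b$, and $K$ and $\omega$ are given by (4). All identities below hold for any values of the cutoffs. The limit $\mu,\epsilon\to0$ of the vertices is taken in Sec. 6.

Write $b_x=b(z-x)$. By (5),

$$(e^{ikz}-e^{ikx})\,b_x=i\int\frac{d^2q}{(2\pi)^2}\,e^{iqx+i(k-q)z}\,C(q,k).\tag{6}$$

We multiply two such expressions and integrate over $z$. With $\lambda=g^2/\pi$ this gives

$$g^2\int\frac{d^2q}{(2\pi)^3}K\,e^{iqx+iq'y}=-\lambda\int d^2z\;b_x\cdot b_y\,(e^{ik_1z}-e^{ik_1x})\,e^{ik_2z}\,(e^{ik_3z}-e^{ik_3y}),\tag{7}$$

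$$\omega(k)=-\frac{\lambda N_c}{2}\int d^2z\;b(z)^2\,(1-e^{ikz}).\tag{8}$$

We regard amplitudes as Fourier transforms of finite measures in the gluon coordinates, and use the same letter for both. By (7) and (8), $\cal K$ is bounded on such measures for $n$ up to any given value. So (1) has a unique solution.

The initial condition is the quark loop. For two gluons it is $\delta^{a_1a_2}D_{20}$, with

$$D_{20}(k_1,k_2)=\frac{g^2}{2N_c}\int\rho_0(x,y)\,(e^{ik_1x}-e^{ik_1y})(e^{ik_2x}-e^{ik_2y}).\tag{9}$$

The integral is over the ends $x,y$ of the dipole, and the density $\rho_0$ is symmetric. By linearity it is enough to treat one symmetrized dipole, so we take $\rho_0$ to be a finite measure. For $n$ gluons one sums over the ways of attaching a set $A$ to the quark and its complement $A'$ to the antiquark [6]:

$$D_{n0}=g^{n-2}\sum_{A}\kappa(A,A')\,D_{20}(k_A,k_{A'}),\qquad \kappa(A,A')=(-1)^{|A'|}\,{\rm tr}\,(\tau^A\bar\tau^{A'}).\tag{10}$$

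## 3. Solution in terms of Wilson lines

Let $U_x=\exp(gW^a_x\tau^a)$. We consider functionals of $U$ given by formal series

$$F[U]=\sum_m\frac1{m!}\int F_m^{a_1\dots a_m}(x_1,\dots,x_m)\,W^{a_1}_{x_1}\cdots W^{a_m}_{x_m},\tag{11}$$

whose coefficients $F_m$ are symmetric finite measures. To each $F$ we assign ordered $n$-gluon amplitudes

$$[F]_n=\frac{\partial^nF[U]}{\partial s_1\cdots\partial s_n}\Big|_{s=0},\qquad U_x=\exp\big(gs_1\tau^{a_1}e^{ik_1x}\big)\cdots\exp\big(gs_n\tau^{a_n}e^{ik_nx}\big).\tag{12}$$

If $F$ begins at order $m$, then $[F]_n=0$ for $n<m$ and $[F]_m=F_m$. For a product, the Leibniz rule gives a sum over subsets $I$ of the gluons, with complement $I'$:

$$[FF']_n=\sum_I[F]_I\,[F']_{I'}.\tag{13}$$

On a function of the matrices $U_r=U_{x_r}$ the Wilson line Hamiltonian [11,12] is

$$H=-\lambda\int d^2z\sum_{r,s}b_r\cdot b_s\Big(U_z^{cd}J^c_r\bar J^d_s-\tfrac12J^c_rJ^c_s-\tfrac12\bar J^c_r\bar J^c_s\Big).\tag{14}$$

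Here $b_r=b(z-x_r)$, the derivatives are defined by $J^c_rU_r=\tau^cU_r$ and $\bar J^c_rU_r=U_r\tau^c$, and $U_z^{cd}$ is the adjoint matrix.

We are going to prove that, for every $F$, every $n$ and every $N_c$,

$$[HF]_n=({\cal K}[F])_n.\tag{15}$$

Both sides are linear in $F$ and involve finitely many orders in $W$. To any given order a monomial in $W$ coincides with a polynomial in the matrix elements of the $U$'s. So it suffices to take for $F$ a tensor product ${\cal U}=U_1\otimes\cdots\otimes U_p$. From (12),

$$[{\cal U}]_n=g^nQ_1\cdots Q_n,\qquad Q_l=\sum_r\tau_r^{a_l}e^{ik_lx_r}.\tag{16}$$

The first term of (14) adds an adjoint line at the point $z$. The charge of the enlarged system is $R_l=Q_l+T^{a_l}e^{ik_lz}$. Let $B$ be the row, and $B'$ the column, in the colour space of the added line with components $\sum_rb_r\tau_r^c$. For $0\le i\le j\le n$ define

$$\theta(i,j)=-\lambda g^n\int d^2z\;Q_1\cdots Q_i\;B\,R_{i+1}\cdots R_j\,B'\;Q_{j+1}\cdots Q_n,\tag{17}$$

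where the transverse indices of $B$ and $B'$ are contracted. The left-hand side of (15) is then

$$[H{\cal U}]_n=\theta(0,n)-\tfrac12\theta(0,0)-\tfrac12\theta(n,n).\tag{18}$$

To find the right-hand side we use the standard view of the Lipatov vertex as the change of the gluon field under a colour rotation. From $[\tau^a,\tau^d]=\tau^cT^a_{cd}$ and the antisymmetry of $T^a$,

$$\begin{aligned}E_l&\equiv BR_l-Q_lB, & E_l^d&=\sum_r(e^{ik_lz}-e^{ik_lx_r})\,b_r\,\tau^c_r\,T^{a_l}_{cd},\\ E'_l&\equiv R_lB'-B'Q_l, & E'^{\,c}_l&=\sum_r(e^{ik_lz}-e^{ik_lx_r})\,b_r\,T^{a_l}_{cd}\,\tau^d_r.\end{aligned}\tag{19}$$

Insert (16) into the term of (2) with given $i,j,S$ and apply (7). Gluons $i$ and $j$ give the factors $E_i$ and $E'_j$. A gluon $l$ between them gives $T^{a_l}e^{ik_lz}$ if it belongs to $S$, and $Q_l$ if it does not. The sum over $S$ therefore gives $R_l$ for each intermediate gluon, and the pair $i<j$ contributes

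$$\begin{aligned}&-\lambda g^n\int d^2z\;Q_1\cdots Q_{i-1}\,E_i\,R_{i+1}\cdots R_{j-1}\,E'_j\,Q_{j+1}\cdots Q_n\\&\qquad=\theta(i-1,j)-\theta(i-1,j-1)-\theta(i,j)+\theta(i,j-1).\end{aligned}\tag{20}$$

For the trajectories, consider

$$E_iB'+BE'_i=\sum_{r,s}b_r\cdot b_s\,(2e^{ik_iz}-e^{ik_ix_r}-e^{ik_ix_s})\;\tau^c_r\,T^{a_i}_{cd}\,\tau^d_s.\tag{21}$$

The terms with $r\ne s$ cancel in pairs, because their colour factor is odd under $r\leftrightarrow s$. For $r=s$ this factor is $-\frac12N_c\tau_r^{a_i}$. By (8), the integral of (21) over $z$, multiplied by $-\lambda/2$, equals $\omega(k_i)Q_i$. Hence

$$\omega(k_i)\,[{\cal U}]_n=\theta(i-1,i)-\tfrac12\theta(i-1,i-1)-\tfrac12\theta(i,i).\tag{22}$$

The sum of (20) over $j>i$ telescopes. Adding (22) to it, we get

$$\theta(i-1,n)-\theta(i,n)+\tfrac12\theta(i,i)-\tfrac12\theta(i-1,i-1).$$

The sum of this over $i$ telescopes again and gives (18). This proves (15).

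Since $\cal K$ never lowers the number of gluons, $H$ never lowers the order in $W$. It is bounded on series truncated at any order, so $e^{YH}$ is well defined.

Now take the dipole amplitude $N_{xy}=1-{\rm tr}(U_xU_y^{-1})/N_c$. For $n\ge1$, (12) gives

$$[N_{xy}]_n=-\frac{g^n}{N_c}\sum_A\kappa(A,A')\,e^{ik_Ax+ik_{A'}y}.\tag{23}$$

Since $N_{xx}=0$, we have $\sum_A\kappa(A,A')=0$. Comparison with (9) and (10) then shows that $D_{n0}=[\int\rho_0N]_n$. By (15), the solution of (1) is

$$D_n(Y)=[F(Y)]_n,\qquad F(Y)=e^{YH}\int\rho_0(x,y)\,N_{xy}.\tag{24}$$

## 4. Transition from 2 to $n$ gluons

Applying (14) to a dipole and using the Fierz identity, one obtains Balitsky's equation [11], which is exact in $N_c$:

$$HN_{xy}=\int d^2z\;w\,(N_{xz}+N_{zy}-N_{xy}-N_{xz}N_{zy}),\qquad w=\frac{\lambda N_c}{2}(b_x-b_y)^2.\tag{25}$$

Let $\rho$ be the dipole density evolved from $\rho_0$ with the linear part of (25). That is, for any function $\psi$,

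$$\partial_Y\int\rho\,\psi(x,y)=\int\rho\,w\,\big(\psi(x,z)+\psi(z,y)-\psi(x,y)\big).\tag{26}$$

Integrals containing $w$ also run over $z$. The quadratic term of (25) starts with four gluons, so $D_2$ is given by (9) with $\rho_0\to\rho$. It follows that $D_n^R=[\int\rho N]_n$ is the usual reggeizing part, the quark loop (10) with $D_{20}\to D_2$. By (15) and (25), the remainder $D^I=D-D^R$ vanishes at $Y=0$ and obeys

$$\partial_YD^I_n=({\cal K}D^I)_n+V_nD_2,\qquad V_nD_2=-\Big[\int\rho\,w\,N_{xz}N_{zy}\Big]_n.\tag{27}$$

We express the source through the function $G$ of [2,4]. In the normalization of [4],

$$\begin{aligned}G(k_1,k_2,k_3)={}&-g^2N_c\int\frac{d^2q}{(2\pi)^3}K\,D_2(q,q')+D_2(k_1+k_2,k_3)\big(\omega(k_1+k_2)-\omega(k_2)\big)\\&+D_2(k_1,k_2+k_3)\big(\omega(k_2+k_3)-\omega(k_2)\big).\end{aligned}\tag{28}$$

It has the representation

$$G=\frac{g^2}{N_c}\int\rho\,w\,\varphi(x,y),\qquad\varphi(x,y)=(e^{ik_1x}-e^{ik_1z})\,e^{ik_2z}\,(e^{ik_3y}-e^{ik_3z}).\tag{29}$$

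Indeed, by (7) and the symmetry of $\rho$, the first term of (28) is

$$\frac{g^2\lambda}{2}\int\rho\int d^2z\,\big[b_x^2\varphi(x,x)+b_y^2\varphi(y,y)-2b_x\cdot b_y\,\varphi(x,y)\big].$$

To reach (29) one must add $b_x^2(\varphi(x,y)-\varphi(x,x))$ and $b_y^2(\varphi(x,y)-\varphi(y,y))$ inside the bracket. By (8), these give the second and third terms of (28).

Now use (13) and (23) in (27). Because the $\kappa$'s sum to zero, we may replace $e^{ik_Ax}$ by $e^{ik_Ax}-e^{ik_Az}$ in $[N_{xz}]$, and do the same for $y$ in $[N_{zy}]$. Each term then has the form (29). With $\hat G=-G/N_c$, which is the normalization of [9], we find for all $n$

$$V_nD_2=g^{n-2}\sum\kappa(A_1,A_2)\,\kappa(A_3,A_4)\;\hat G\big(k_{A_1},\,k_{A_2}+k_{A_3},\,k_{A_4}\big).\tag{30}$$

The sum is over all distributions of the $n$ gluons among four sets. Terms with empty $A_1$ or $A_4$ vanish.

This can be compared with the direct calculations. For $n=3$ the source is zero and $D_3=D_3^R$. For $n=4$,

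$$\begin{aligned}V_4D_2&=\delta^{a_1a_2}\delta^{a_3a_4}v(12;34)+\delta^{a_1a_3}\delta^{a_2a_4}v(13;24)+\delta^{a_1a_4}\delta^{a_2a_3}v(14;23),\\ v(12;34)&=\frac{g^2}{2}\sum_{M\subset\{1,2,3,4\}}(-1)^{|M|}\,\hat G(12\backslash M,\,M,\,34\backslash M),\end{aligned}\tag{31}$$

where a set stands for its total momentum. This is the triple pomeron vertex of [2]. Its nine nonzero terms are those of Eq. (20) of [4].

For $n=6$ we use ${\rm tr}\,\tau^a\tau^b\tau^c=(id_{abc}-f_{abc})/4$. The terms with two $d$ tensors are

$$d_{a_1a_2a_3}d_{a_4a_5a_6}\,\frac{g^4}{8}\sum_{M}(-1)^{|M|}\,\hat G(123\backslash M,\,M,\,456\backslash M),\tag{32}$$

summed over the ten divisions into two triplets. This is the $2\to6$ vertex of [6], with the same sign and coefficient as in Eqs. (4) and (5) of [9]. The remaining terms are those called $L$, $I$ and $J$ in [6,10].

## 5. Irreducible amplitudes

We call an amplitude $\Phi$ *irreducible* if it is a colour singlet, is symmetric under simultaneous permutations of colours and momenta, and vanishes when any one momentum is zero. The last condition means that its integral over any one coordinate vanishes.

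We shall show that there are irreducible amplitudes $\Phi_2,\Phi_4,\Phi_6,\dots$ such that

$$D_n=\sum_{m\ {\rm even},\ m\le n}[L_m\Phi_m]_n,\tag{33}$$

$$\partial_Y\Phi_n={\cal K}_n\Phi_n+\sum_{m\ {\rm even},\ m<n}V_{m\to n}\Phi_m,\qquad\Phi_2(0)=D_{20},\quad\Phi_{n>2}(0)=0.\tag{34}$$

The term $[L_m\Phi]_n$ is a sum of values $\Phi(k_{A_1},\dots,k_{A_m})$, over divisions of the $n$ gluons into $m$ groups, with constant colour tensors as coefficients. The vertices $V_{m\to n}$ map irreducible amplitudes to irreducible ones.

Call a functional *neutral* if it is annihilated by the total charges $\sum_rJ_r$ and $\sum_r\bar J_r$, which multiply all $U$'s by a constant matrix from the left or from the right. Call it *even* if it is unchanged under $U\to U^{-1}$, that is $W\to-W$. Both operations are symmetries of $H$ [16,17]: constant rotations turn $J$, $\bar J$ and the two indices of $U_z^{cd}$ alike, while the inversion exchanges $J\leftrightarrow-\bar J$ and transposes $U_z^{cd}$. Thus $F(Y)$ in (24) is neutral and even.

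The lowest coefficient $F_m$ of a neutral functional is irreducible. Indeed, the difference of the two total charges rotates $W$ linearly, and at lowest order either charge shifts $W$ by a constant.

The converse also holds, as we prove in the Appendix. For every even $m$ there is a tensor function $\ell_m$ of $m$ matrices, independent of the coordinates, such that for each irreducible $\Phi$ the functional

$$L_m\Phi=\int\Phi^{a_1\dots a_m}(x_1,\dots,x_m)\,\ell_m^{a_1\dots a_m}(U_1,\dots,U_m)=\frac1{m!}\int\Phi\,W\cdots W+O(W^{m+2})\tag{35}$$

is neutral and even. The function $\ell_m$ is not unique. For $m=2$ and $\Phi^{ab}=\delta^{ab}\phi$ we choose

$$L_2\Phi=-\frac{N_c}{g^2}\int\phi(x,y)\,N_{xy}.\tag{36}$$

This has the form (35), since $N_{xy}=(g^2/4N_c)(W_x-W_y)^2+\dots$ and $\phi$ is symmetric. It gives $L_2D_2=\int\rho N$.

Let $F$ be neutral and even, beginning at order $m>0$. Then $F-L_mF_m$ is neutral and even and begins at order $m+2$ or higher. By induction $F$ has a unique expansion $\sum L_m\Phi_m$ with irreducible $\Phi_m$. We apply this to $F(Y)$ and to $HL_m\Phi$, and so define the amplitudes and the vertices:

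$$F(Y)=\sum_mL_m\Phi_m(Y),\qquad HL_m\Phi=\sum_{n\ge m}L_n(V_{m\to n}\Phi).\tag{37}$$

The first equation gives (33). In it, each derivative in (12) acts on one argument $U_r$ of $\ell_m$ and brings a factor $e^{ik_lx_r}$, which produces the sums of momenta described above.

By (15), the second equation gives $V_{m\to m}={\cal K}_m$ and, for even $n>m$, the finite recursion

$$V_{m\to n}\Phi=({\cal K}[L_m\Phi])_n-\sum_{p\ {\rm even},\ m\le p<n}[L_pV_{m\to p}\Phi]_n.\tag{38}$$

Eq. (34) follows from $\partial_YF=HF$ and the uniqueness of the expansion.

In particular $\Phi_2=D_2$, $\Phi_4=D_4^I$ and $V_{2\to4}=V_4$. The case $m=4$, $n=6$ of (38) is the $4\to6$ vertex at finite $N_c$, whose separation was left open in [6,10].

No new amplitude appears at odd $n$, so all odd amplitudes reggeize completely. For example, the first commutator in the Baker–Campbell–Hausdorff series for (12) gives

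$$[L_m\Phi]_{m+1}=\frac g2\sum_{i<j}f_{a_ia_jc}\,\Phi^{c\dots}(k_i+k_j,\dots),\tag{39}$$

where the dots stand for the other gluons. For $m=2$ and $m=4$ these are the solutions $D_3$ and $D_5^I$ found in [2,6].

Finally, put $k_i=0$ in (12). The $i$-th factor becomes a constant matrix. Moving it to the left rotates the generators of the gluons $j<i$, after which it drops out of any neutral $F$. Hence

$$[F]_n\big|_{k_i=0}=g\sum_{j<i}f_{a_ja_ic}\,[F]_{n-1}\big|_{a_j\to c},\tag{40}$$

with gluon $i$ omitted on the right. Each term of (33) comes from a neutral functional and so obeys (40) separately. These are the Ward identities conjectured in [7].

## 6. Conformal invariance

We now show that every $V_{m\to n}$ has a finite limit when the cutoffs are removed, and that this limit is conformally invariant in the sense of [3,4]. Namely, the integral $\langle\psi,V_{m\to n}\Phi\rangle$ with a function $\psi$ of the $n$ final coordinates is unchanged by a Möbius transformation, if $\psi$ transforms as a scalar and $\Phi$ as a density. We take $\psi$ smooth on the Riemann sphere in each argument.

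On neutral functionals $b_r\cdot b_s$ in (14) can be replaced by $-\frac12(b_r-b_s)^2$, because each added term contains a total charge [21]. Then

$$H=\frac\lambda2\sum_{r<s}\int d^2z\,(b_r-b_s)^2\,h_{rs},\qquad h_{rs}=U_z^{cd}(J^c_r\bar J^d_s+J^c_s\bar J^d_r)-J^c_rJ^c_s-\bar J^c_r\bar J^c_s.\tag{41}$$

Since $U_r^{cd}J_r^c=\bar J_r^d$ and $U_r^{cd}\bar J_r^d=J_r^c$, the operator $h_{rs}$ vanishes at $z=x_r$, and likewise at $z=x_s$.

Let $\pi_nF$ be the coefficient of order $n$ in $F-\sum_{m<n}L_m\pi_mF$, with $m$ and $n$ even. With $L_m$ given by the first expression in (35), this recursion defines a linear map on all series, and $V_{m\to n}=\pi_nHL_m$.

The map $\pi_n$ only contracts constant colour tensors and permutes, repeats or integrates out coordinates. Therefore

$$\Psi_{rs}(x_1,\dots,x_m,z)=\langle\psi,\pi_nh_{rs}\ell_m\rangle$$

is a finite sum of values of $\psi$, with constant coefficients and with arguments taken from $x_1,\dots,x_m,z$. It is thus a smooth scalar on the sphere, and it vanishes at $z=x_r$ and $z=x_s$. Without the cutoffs,

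$$\langle\psi,V_{m\to n}\Phi\rangle=\frac{g^2}{8\pi^3}\sum_{r<s}\int\Phi(x_1,\dots,x_m)\int\frac{d^2z\,(x_r-x_s)^2}{(x_r-z)^2(x_s-z)^2}\,\Psi_{rs}.\tag{42}$$

The measure in the inner integral is Möbius invariant, so it can also be written with chordal distances on the sphere. The zeros of $\Psi_{rs}$ reduce its two singularities to integrable ones, and the inner integral converges absolutely, with a bound independent of the $x$'s.

The regularized field satisfies $|b|\le{\rm const}/|z|$ and $|\nabla b|\le{\rm const}/z^2$ uniformly in the cutoffs. Hence $|b(u)-b(v)|\le{\rm const}\,|u-v|/(|u||v|)$, and (42) is the limit of the regularized expression by dominated convergence. Its conformal invariance follows from that of the measure and from the fact that $\Psi_{rs}$ is a scalar.

## 7. Higher vertices vs. triple pomeron

Secs. 5 and 6 apply to any choice of the functions $\ell_m$. A change of $\ell_m$ moves terms between the vertices and the reggeizing parts, much as the double pomeron exchange was moved into the triple pomeron term in [4]. We shall show that, for any $N_c$, $\ell_4$ can be chosen so that

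$$V_{2\to4}=V_4,\qquad V_{2\to n}=0\quad\text{for all }n>4.\tag{43}$$

Split $N_{xy}=P_{xy}+O_{xy}$ into its symmetric and antisymmetric parts. Since $\rho\,w$ is symmetric in $x,y$, (25) gives

$$HL_2D_2=L_2{\cal K}_2D_2-\int\rho\,w\,(P_{xz}P_{zy}+O_{xz}O_{zy}).\tag{44}$$

By (37), we have to make the last term equal to $L_4(V_4D_2)$.

Project an irreducible four-gluon amplitude orthogonally onto the span of the three tensors $\delta\delta$, and write $\Phi=\Phi^\parallel+\Phi^\perp$. Both parts are irreducible. The three tensors are linearly independent, so $\Phi^\parallel$ has the form of the first line of (31) with a unique function $v$. We keep the $L_4$ of the Appendix on $\Phi^\perp$ and set

$$L_4\Phi^\parallel=\frac{N_c^2}{2g^4}\int v(12;34)\,\big[P_{12}P_{34}+\Theta(U_1,U_2,U_3,U_4)\big].\tag{45}$$

This satisfies (35) for any neutral even $\Theta$ beginning at order six.

For the vertex itself, (27) gives

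$$v(12;34)=-\frac{g^4}{2N_c^2}\int\rho\,w\prod_{l=1,2}(e^{ik_lx}-e^{ik_lz})\prod_{l=3,4}(e^{ik_ly}-e^{ik_lz}).$$

Therefore

$$L_4(V_4D_2)=-\int\rho\,w\,(P_{xz}P_{zy}+\hat\Theta),\qquad\hat\Theta=\frac14\sum_{x_1,x_2\in\{x,z\}}\ \sum_{x_3,x_4\in\{y,z\}}\pm\,\Theta,\tag{46}$$

with a minus sign for each argument equal to $z$. It remains to solve $\hat\Theta=O_{xz}O_{zy}$.

Introduce the adjoint vectors

$$X_{rs}=g^{-1}\ln(U_rU_s^{-1})=-X_{sr}=W_r-W_s+O(W^2).\tag{47}$$

A constant right multiplication leaves them unchanged and a left one rotates them all alike. So any colour invariant built from them is neutral.

Put $\xi=X_{xz}$ and $\eta=X_{yz}$. Under $U\to U^{-1}$ both change sign, up to a common rotation by $U_z$. An invariant series in $\xi,\eta$ is therefore even if and only if its terms have even degree. Call such an even series *admissible* if each term is at least quadratic in both $\xi$ and $\eta$. Since $O_{xz}=-{\rm tr}\sinh(g\xi)/N_c$, the product $O_{xz}O_{zy}$ is admissible and has no terms below degree six.

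Let $p(\xi,\eta)$ be the lowest homogeneous part of an admissible series. Its monomials are either even in both vectors, or odd and at least cubic in both. In each monomial of the second kind we use once the identity

$$2\xi^a\xi^b\eta^c=\xi^as^{bc}+\xi^bs^{ac}-\xi^cs^{ab},\qquad s^{ab}=\xi^a\xi^b+\eta^a\eta^b-\zeta^a\zeta^b,\qquad\zeta=\xi-\eta,\tag{48}$$

which holds because $s^{ab}=\xi^a\eta^b+\xi^b\eta^a$. This gives $p=\tilde p(\xi,\eta,\xi-\eta)$, where the homogeneous polynomial $\tilde p(\xi,\eta,\zeta)$ is even and at least quadratic in each of $\xi$ and $\eta$. By averaging over colour rotations we may take $\tilde p$ invariant. Let $\Theta_p$ be the even part of

$$\tilde p\Big(X_{12},\,X_{34},\,\tfrac12(X_{13}+X_{14}+X_{23}+X_{24})\Big).\tag{49}$$

In the sum (46) only the four terms with $x_1\ne x_2$ and $x_3\ne x_4$ survive. They come with a plus sign and are equal, since $X_{12}=\pm\xi$ and $X_{34}=\pm\eta$. In each of them the third argument of $\tilde p$ is $\frac12(X_{xy}+\xi-\eta)$, which is $\xi-\eta$ plus higher orders. So $\hat\Theta_p$ is admissible and begins with $p$.

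Subtracting $\hat\Theta_p$ leaves an admissible series which begins at a higher degree. Starting from $O_{xz}O_{zy}$ and repeating this step, we obtain $\Theta$ to all orders. Only finitely many steps affect a given $D_n$. This proves (43).

If one takes $\Theta=0$ instead, the term $O_{xz}O_{zy}$ in (44) is left over, and $V_{2\to6}$ is exactly the vertex (32) of Bartels and Ewerz. Both choices give the same $D_n$. The transition of a pomeron into two odderons is not lost with (43), but is carried by $V_{4\to6}$ and the reggeizing terms. Thus the $1\to3$ pomeron vertex of [9], which is a projection of $V_{2\to6}$, depends on the convention, and the higher vertices expected in [8] need not be introduced. Eq. (43) makes no claim about the vertices $V_{m\to n}$ with $m\ge4$.

## 8. Many colourless pairs. Comparison with the dipole approach

A statement free of such conventions is obtained for the full diffractive amplitude with $k$ colourless pairs,

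$$D^{(0)}_{2k}=\delta^{a_1a_2}\cdots\delta^{a_{2k-1}a_{2k}}\,D_{2k}^{a_1\dots a_{2k}}.$$

Let $Z_{xy}[u]$ be Mueller's generating functional [5],

$$\partial_YZ_{xy}=\int d^2z\,w\,(Z_{xz}Z_{zy}-Z_{xy}),\qquad Z_{xy}(Y=0)=u_{xy}.\tag{50}$$

The $p$-fold dipole density $n_p$ is the $p$-th functional derivative of $\int\rho_0Z$ at $u=1$. The $l$-th pair couples to a dipole $d=(x,y)$ through

$$\sigma_l(d)=\frac{g^2N_c}{2}\,(e^{ik_{2l-1}x}-e^{ik_{2l-1}y})(e^{ik_{2l}x}-e^{ik_{2l}y}).$$

We shall show that for every $k$, at fixed $g^2N_c$ and in each order in $Y$,

$$D^{(0)}_{2k}=(-1)^{k+1}\sum_{\{I_1,\dots,I_p\}}\int n_p(d_1,\dots,d_p)\prod_{j=1}^p\prod_{l\in I_j}\sigma_l(d_j)+O(1/N_c^2).\tag{51}$$

The sum is over all partitions of the $k$ pairs into nonempty groups.

Put $\bar J^a(k)=\sum_re^{ikx_r}\bar J^a_r$. This operator multiplies $\cal U$ from the right by the corresponding charge $Q$. So (16) and (24) give

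$$D^{(0)}_{2k}=\Delta_1\cdots\Delta_k\,F(Y)\big|_{U=1},\qquad\Delta_l=g^2\bar J^a(k_{2l-1})\,\bar J^a(k_{2l}).\tag{52}$$

Both $H$ and $\Delta_l$ insert two generators with contracted indices. In the first term of $H$ this is seen from $\tau^cU_z^{cd}=U_z\tau^dU_z^{-1}$. Let them act on a product of traces of $U^{\pm1}$, each divided by $N_c$, and use

$$\tau^a_{ij}\tau^a_{kl}=-\tfrac12\big(\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N_c\big).$$

If both generators lie in one trace, the first term splits it in two, with a coefficient proportional to $g^2N_c$. If they lie in different traces, it joins them, with a coefficient proportional to $g^2/N_c$. The second term always gives $g^2/N_c$. At $U=1$ every normalized trace equals one.

Each coefficient of the expansion of (52) in $Y$ is therefore a polynomial in $1/N_c^2$. Its constant term is found by keeping only the splitting parts $H^{(0)}$ and $\Delta_l^{(0)}$. These act on one trace at a time and so obey the Leibniz rule. On the dipole $u_{xy}=1-N_{xy}$ they give

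$$H^{(0)}u_{xy}=\int d^2z\,w\,(u_{xz}u_{zy}-u_{xy}),\qquad\Delta^{(0)}_lu_{xy}=-\sigma_l(x,y)\,u_{xy}.\tag{53}$$

By the Leibniz rule, $\exp(YH^{(0)})$ maps products to products. So it maps $u_{xy}$ to the solution of (50), and $F(Y)$ becomes $\int\rho_0(1-Z)$. On functionals of $u$ we have $\Delta_l^{(0)}=-\int\sigma_l\,u\,\delta/\delta u$. In the product of $k$ such operators each derivative acts either on $Z$, which starts a new group, or on a factor $u$ left by an earlier operator, which enlarges a group. Setting $u=1$ gives (51).

The densities $n_p$ are sums of fan diagrams with the triple pomeron coupling only [4]. By (51), the same is true of the unitarity amplitudes for every $k$. The cases $k=2$ and $k=3$ correspond to the results of [4] and [10].

For $k=2$ the term with $p=1$ is $-\int\rho\,\sigma_1\sigma_2$, the projection of $D_4^R$. This is the term for which no dipole counterpart was seen in [4]: it describes one dipole scattering twice, in agreement with the interpretation in [10].

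Such terms can now be summed to all orders. Convolute each pair with the same target, so that $\sigma_l\to\sigma$, and sum (51) with the weight $1/k!$. The result is the expansion of $\int\rho_0(1-Z[e^{-\sigma}])$, the solution of the Balitsky–Kovchegov equation [11,13] with an eikonal initial condition.

## 9. Conclusions

For any number of gluons and colours, the unitarity equations are the ordered expansion (15) of the Wilson line evolution. This gives the transition from 2 to $n$ gluons in the closed form (30), which reproduces the direct calculations for four and six gluons.

The structure conjectured in [6–8] holds in general. Only irreducible amplitudes with even numbers of gluons propagate, each part of $D_n$ obeys the Ward identities, and all vertices are finite and conformally invariant. New vertices leading out of the pomeron, however, are not needed. With a suitable definition of the reggeizing parts only the triple pomeron vertex is left, at any $N_c$. At $N_c\to\infty$ the amplitudes for any number of colourless pairs reduce to the fan diagrams of the dipole model, with multiple scattering of the final dipoles.

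These results concern the leading logarithmic equations (1), which contain no pomeron loops. They hold for each $n$ separately. We have not studied the convergence of the sum over $n$, or the spectra of the operators ${\cal K}_n$.

## Appendix: Construction of $L_m$

Let $\Phi$ be irreducible, and let $\Pi_{rs}$ exchange the colour indices $a_r$ and $a_s$ without touching the coordinates. The operator

$$\Lambda=\sum_{r<s}(1+\Pi_{rs})$$

is a sum of nonnegative terms. Its kernel therefore consists of the totally antisymmetric tensors, and it is invertible on their orthogonal complement. Write $\Phi=\Lambda\Phi'+\Phi''$, where $\Phi''$ is totally antisymmetric in colour and $\Phi'$ lies in the complement. Both are obtained from $\Phi$ by constant colour matrices commuting with rotations. So both are singlets with vanishing integrals over each coordinate.

For the first part we take, in the notation (47), the neutral functional

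$$F'=\frac1{m!}\sum_{r<s}\int\Phi'^{\,a_1\dots a_m}\,X_{rs}^{a_r}X_{sr}^{a_s}\prod_{t\ne r,s}X_{tr}^{a_t}.\tag{54}$$

At lowest order only monomials containing all of $W_1,\dots,W_m$ survive the integration. For $t\ne r,s$, the field $W_t$ occurs in one factor only and must be taken from it. The remaining two factors give $W_r^{a_r}W_s^{a_s}+W_s^{a_r}W_r^{a_s}$. Hence the lowest coefficient of $F'$ is $\Lambda\Phi'$.

The second part requires a term of the Wess–Zumino type. We use the standard construction of group cocycles by integration over simplices [22]. An invariant antisymmetric tensor such as $\Phi''$ defines an $m$-form on the group which is invariant under left and right multiplication, and is therefore closed.

For matrices $U_0,\dots,U_m$ near unity and weights $t_r\ge0$ with $\sum t_r=1$, the equation

$$\sum_rt_r\ln(U_r\bar U^{-1})=0$$

has a unique analytic solution $\bar U(t)$ near unity, by the implicit function theorem. It describes a simplex with vertices $U_r$, whose faces are the simplices of the same kind with one vertex omitted. The construction commutes with left and right multiplication.

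Let $\gamma(U_0,\dots,U_m)$ be the integral of the form over this simplex. It is linear in $\Phi''(x_1,\dots,x_m)$, and integrating over the coordinates we set

$$F''=g^{-m}\int\gamma(1,U_1,\dots,U_m).\tag{55}$$

At lowest order $\ln\bar U=g\sum t_rW_r$, and the standard simplex has volume $1/m!$. So the lowest coefficient of $F''$ is $\Phi''$.

A transformation $U_r\to V_LU_rV_R$ is equivalent to replacing the first vertex in (55) by $V=V_L^{-1}V_R^{-1}$. Stokes' theorem for the simplex $(V,1,U_1,\dots,U_m)$ gives

$$\gamma(V,U_1,\dots,U_m)-\gamma(1,U_1,\dots,U_m)=\sum_{r=1}^m(-1)^{r+1}\,\gamma(V,1,U_1,\dots,U_{r-1},U_{r+1},\dots,U_m).\tag{56}$$

The $r$-th term on the right depends on $x_r$ only through $\Phi''$, and vanishes on integration over $x_r$. So $F''$ is neutral.

Finally we define $L_m\Phi$ as the even part of $F'+F''$. Taking the even part preserves neutrality and, for even $m$, the lowest term. This proves (35).
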